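# Stability and modulated waves of oscillators globally coupled via two mean fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical phase oscillators coupled via two competing mean fields display traveling waves, anomalous branches of such waves, and modulated waves. The stability of these regimes has been known only from numerics. Here we reduce the stability problem for an arbitrary traveling wave to one scalar equation. We show that anomalous branches do arise in a bifurcation, namely from nonuniform states with zero mean field, and we determine the stability of the fully locked ones near their end points. Our main result concerns the points where a fully locked anomalous branch meets the stability boundary of incoherence. Such points exist for every nonuniform von Mises distribution of the phase shifts. If the first coupling is repulsive, exponentially stable modulated waves occupy an asymptotically explicit wedge of parameters next to each point. If it is attractive, the corresponding modulated waves are unstable. The stable waves persist in all sufficiently large finite populations.

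---

In arrays of Josephson junctions or electronic oscillators, the units interact through a common signal [1,2]. The standard description of this situation is the Kuramoto–Sakaguchi model [3], which has one coupling channel. Zhang, Pikovsky and Liu [4] added a second channel with distributed phase shifts, and found that competition between the channels produces rich dynamics even for identical frequencies.

Three findings of Ref. [4] lack a theory. First, the stability of traveling waves was obtained by discretizing an integral operator, and small eigenvalues were hard to separate from the continuous spectrum. Second, some "anomalous" branches reach zero order parameter at points where the incoherent state does not change its stability, and no bifurcation was found to account for them. Third, modulated waves were seen in simulations, but their origin was left open.

In this paper we treat all three questions analytically. We derive a scalar dispersion relation, identify the bifurcation behind the anomalous branches, and prove that stable modulated waves exist. The statements are collected in Results and proved in Methods. No numerical simulations are used.

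## Results

### Model formulation

We write the model of Ref. [4] as

$$
\dot\phi=\operatorname{Im}\,(cZe^{-i\phi}),\qquad Z=\langle e^{i\phi}\rangle,\qquad c=\lambda e^{i\Theta_1}+e^{i(\Theta_2+\alpha)} . \tag{1}
$$

Brackets denote the population average, and $\lambda>0$ is the relative strength of the first field. This field is attractive for $\cos\Theta_1>0$ and repulsive for $\cos\Theta_1<0$. The shift $\alpha$ has the von Mises density $g(\alpha)=e^{\Delta\cos\alpha}/(2\pi I_0(\Delta))$ with $\Delta>0$. We put

$$
\beta=\Theta_1-\Theta_2,\qquad \rho=\frac{I_1(\Delta)}{I_0(\Delta)},\qquad k=|c|,\qquad M=\langle c\rangle=\lambda e^{i\Theta_1}+\rho e^{i\Theta_2}.
$$

The oscillators are labeled by the points of a probability space, so that (1) is a smooth differential equation in $L^\infty$. Oscillators with the same $\alpha$ may have different phases.

On the Ott–Antonsen (OA) manifold [5], the local order parameter obeys

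$$
\dot z=\tfrac12\left(cZ-\bar c\bar Zz^2\right),\qquad Z=\langle z\rangle . \tag{2}
$$

Equation (1) is the case $z=e^{i\phi}$. Below, *stable* means nonlinearly and exponentially orbitally stable in the supremum norm, up to a common rotation, in both (1) and (2).

### Stability of incoherent and balanced states

Every state with $Z=0$ is an equilibrium. We call such states *balanced*. The incoherent state $z=0$ is one of them. Averaging (2) gives $\dot Z=\frac12(MZ-W\bar Z)$ with $W=\langle\bar cz^2\rangle$. The two exponents transverse to the family of balanced states are therefore

$$
\Lambda_\pm=\tfrac12\left[\operatorname{Re}M\pm\sqrt{|W|^2-(\operatorname{Im}M)^2}\right]. \tag{3}
$$

All balanced states are linearly unstable when $\operatorname{Re}M=\lambda\cos\Theta_1+\rho\cos\Theta_2>0$. The growth rate at incoherence is $\frac12\operatorname{Re}M$. (Ref. [4] has the prefactor $\frac14$, which does not affect the threshold.)

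### Traveling wave solutions and their stability

For real $\omega$ define

$$
S=\begin{cases}\sqrt{k^2-\omega^2},&k\ge|\omega|,\\ i\operatorname{sgn}(\omega)\sqrt{\omega^2-k^2},&k<|\omega|,\end{cases}
\qquad z_\omega=\frac{c}{S+i\omega},\qquad F(\omega)=\langle z_\omega\rangle . \tag{4}
$$

The traveling waves of Ref. [4] are the solutions $z=z_\omega e^{i\omega Rt}$ with $F(\omega)=R>0$. They correspond to the intersections of the curve $F(\omega)$ with the positive real axis. Oscillators with $k>|\omega|$ are locked, and those with $k<|\omega|$ drift. We call $\omega$ *fully locked* if $|\omega|<\min k$, and *regular* if $|\omega|\ne|1\pm\lambda|$.

Stability is governed by the function

$$
G(p)=\frac12\left\langle\frac{z_\omega}{p+S}+\frac{\bar z_\omega}{p+\bar S}\right\rangle=\frac{m_0}{p}-\frac{m_1}{p^2}+\frac{m_2}{p^3}-\dots,\qquad m_j=\operatorname{Re}\langle S^jz_\omega\rangle , \tag{5}
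$$

where the expansion holds for large $|p|$.

**Theorem 1.** *Consider any traveling wave.*

*(a) The essential spectrum of the linearization of (2) lies on the ranges of $-RS$ and $-R\bar S$. The remaining nonzero spectrum consists of the eigenvalues $Rp$ with $G(p)=0$, counted with multiplicity.*

*(b) One has $m_0=R$ and $m_1=\operatorname{Re}M$.*

*(c) If $\omega$ is regular, then $G(0+)=-\operatorname{Im}F'(\omega)$. A wave with $\operatorname{Im}F'>0$ has a positive eigenvalue.*

*(d) A fully locked wave is stable if $G$ has no zeros with $\operatorname{Re}p\ge0$.*

Thus a stable wave cannot correspond to an upward crossing of the real axis. In the situations where the fields compete, more can be said.

**Theorem 2.** *Let $\lambda<1$, and consider a fully locked wave with $\omega\sin\beta>0$. It has at most two nonzero eigenvalues outside the essential spectrum. If moreover $\cos\Theta_1\le0$ and $\operatorname{Im}F'\ne0$, it is stable if and only if $\operatorname{Im}F'<0$.*

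### Normal and anomalous branches

The order parameter can vanish along a branch in two ways. The first is $|\omega|\to\infty$, where $z_\omega\to0$. This gives the normal branches, which bifurcate from incoherence. The second is $F(\omega_*)=0$ at a finite $\omega_*$. We call this an *anomalous point*.

**Theorem 3.** *Let $\omega_*$ be an anomalous point.*

*(a) The profile $z_{\omega_*}$ is a balanced state with $W=M$, so its exponents (3) are $0$ and $\operatorname{Re}M$. Suppose that $\omega_*$ is regular, $\operatorname{Im}F'\ne0$, and $(\omega,\lambda)\mapsto F$ has nonzero Jacobian. Then a branch of solutions $z_\omega e^{i\omega Rt}$ passes through this state, with $dR/d\lambda\ne0$. On the side $R<0$, its locked oscillators occupy repelling positions.*

*(b) If $\operatorname{Re}M\ne0$, all nearby waves have a real eigenvalue $\operatorname{Re}M+O(R)$.*

*(c) Necessarily $\lambda<1$. If $\sin\beta\ne0$, then $\omega_*\sin\beta>0$ and some oscillators are locked.*

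*(d) Let $\omega_*$ be fully locked, and let $\sin\beta$, $\operatorname{Re}M$ and $\operatorname{Im}F'$ be nonzero. Then the nearby waves are stable if and only if $\operatorname{Re}M<0$ and $\operatorname{Im}F'<0$.*

An anomalous branch therefore emerges in a transcritical crossing with the family of balanced states, at a state where one transverse exponent vanishes. Although this state is far from incoherence, the branch inherits an eigenvalue equal, in the limit, to twice the growth rate at incoherence. In particular, it is unstable near its end point whenever incoherence is linearly unstable.

The anomalous points also control the number of waves. The function $F(\omega)$ is the boundary value at $s=i\omega$ of

$$
\hat F(s)=\left\langle \frac{c}{s+\sqrt{s^2+k^2}}\right\rangle,\qquad \operatorname{Re}s>0 .
$$

Let $\nu$ be the number of zeros of $\hat F$ in this half-plane.

**Theorem 4.** *Suppose that $\operatorname{Re}M\ne0$ and that there is no anomalous point. Then there are at least $\nu+1$ waves if $\operatorname{Re}M>0$, and at least $\nu$ waves if $\operatorname{Re}M<0$. If all waves are regular with $\operatorname{Im}F'\neq0$, this bound equals the number of waves with $\operatorname{Im}F'<0$ minus the number with $\operatorname{Im}F'>0$. The integer $\nu$ can change only at anomalous points and at $M=0$.*

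### Modulated waves

A *modulated wave* is a solution of (1) with $\phi(t+T)=\phi(t)+\Phi$, for constants $T$ and $\Phi$, and with nonconstant $|Z|$. It is quasiperiodic when $\Phi/2\pi$ is irrational.

Theorem 3(d) leaves out the case $\operatorname{Re}M=0$, and this is where modulated waves are born. We define an *organizing point* as a fully locked anomalous point with $\operatorname{Re}M=0$ and $\sin\beta\ne0$. As shown in Methods, at every such point

$$
\operatorname{sgn}m_2=\operatorname{sgn}\cos\Theta_1\ne0,\qquad \gamma:=m_3/m_2>0,\qquad \operatorname{Im}F'\ne0 . \tag{6}
$$

Let $c_*$ be the coupling function at this point. By (6), for every $c$ uniformly close to $c_*$ there is a unique nearby $\omega$ at which $F$ is real. We denote this value of $F$ by $R$, evaluate $m_2$ and $\gamma$ at the same $\omega$, and put

$$
\kappa=\frac{\operatorname{Re}M}{\gamma R}.
$$

The shape of the modulation is given by the closed orbits of

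$$
x''=x^2-x,\qquad \tfrac12x'^2+\tfrac12x^2-\tfrac13x^3=h\in\left(0,\tfrac16\right). \tag{7}
$$

Let $Q(h)$ be the mean of $x$ over the region of the $(x,x')$ plane enclosed by the orbit. We use Bogdanov's classical result [6,7] that $Q'>0$ on $(0,\frac16)$, with limits $0$ and $\frac17$ at the two ends.

**Theorem 5.** *Let $c_*$ be an organizing point.*

*(a) Let $\cos\Theta_1<0$, and let $J\subset(0,\frac17)$ be compact. For every $c$ sufficiently close to $c_*$ with $R>0$ and $\kappa\in J$, system (1) has a stable modulated wave. Over one period,*

$$
|Z(t)|=R\,\Big|x\big(\sqrt{|m_2|R}\;t\big)\Big|+O(R^{3/2}), \tag{8}
$$

*where $x$ is the orbit (7) with $Q(h)=\kappa$.*

*(b) Let $\cos\Theta_1>0$, and let $J\subset(\frac67,1)$ be compact. For every $c$ sufficiently close to $c_*$ with $R>0$ and $\kappa\in J$, system (1) has an unstable modulated wave.*

Asymptotically, stable modulated waves thus occupy the wedge

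$$
0<\lambda\cos\Theta_1+\rho\cos\Theta_2<\tfrac17\,\gamma R . \tag{9}
$$

In this wedge all balanced states are unstable. So is the small traveling wave, which by (5) has eigenvalues close to $\pm\sqrt{|m_2|R}$. Since $x$ changes sign, the mean field nearly vanishes twice per period, and for part of the period it pushes the oscillators apart. Attraction prevails on average because $\oint x=\oint x^2>0$.

It remains to show that organizing points occur in the model.

**Theorem 6.** *(a) For every $\Delta>0$ and every $\beta\ne\pi$ sufficiently close to $\pi$, there are organizing points with both signs of $\cos\Theta_1$. Near each of them, $(R,\operatorname{Re}M)$ takes all small values as $(\lambda,\Theta_1)$ varies at fixed $\beta$. Hence, for every $\Delta>0$, stable modulated waves exist on a nonempty open set of parameters $(\lambda,\Theta_1,\Theta_2)$.*

*(b) For small $\Delta$, this set meets the plane $\Theta_2=0$ of purely attractive second coupling. It does so next to an organizing point with*

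$$
\Theta_1=\tfrac{3\pi}{4}+O(\Delta),\qquad \lambda=\sqrt2\,\rho+O(\Delta^2). \tag{10}
$$

### Finite populations

Theorem 5 does not require $c$ to have a continuous distribution. Suppose that the empirical distributions of $\alpha_1,\dots,\alpha_N\in[-\pi,\pi]$ converge to $g$, as happens almost surely for independent samples. Sort the shifts and regard them as a step function on $[0,1]$. Since $g>0$, these functions converge uniformly to the quantile function of $g$. Hence $c$, $R$ and $\kappa$ converge to their values in the thermodynamic limit.

At parameters where Theorem 5(a) applies with $\kappa$ in the interior of $J$, it therefore applies for all large $N$. The construction in Methods stays within the invariant subspace of step functions. Thus *every sufficiently large finite population has a stable modulated wave at these parameters.*

## Discussion

The closest earlier work is Ref. [4], from which we take the model, the traveling wave solutions and the threshold $\operatorname{Re}M=0$. Parametric solutions of self-consistency equations of this type go back to Refs. [8,9]. Characteristic equations for partially locked states of oscillators with distributed frequencies were derived in Refs. [10,11], and empirical stability conditions for distributed coupling strengths were proposed in Ref. [12]. Our derivation of (5) follows the approach of Refs. [10,11]. The new features are that the $2\times2$ determinant factorizes for identical frequencies, and that the sign structure of the two-field model limits the number of its zeros.

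Families of balanced states and their transverse stability are known for two subpopulations with real couplings [13,14]. Bifurcations from manifolds of equilibria are the subject of Ref. [15]. The planar mechanism in Theorem 5 is that of the Bogdanov–Takens bifurcation [6,7]. The usual center manifold reduction is not available here, because at an organizing point the entire spectrum collapses to zero. Instead we show that the infinitely many remaining modes decay on a slower time scale.

The results agree with the observations of Ref. [4]. There, modulated waves were reported for $\Theta_2=0$, but not for $\Theta_1=0$. In Theorem 5, the waves are stable only for a repulsive first coupling. Moreover, the almost fully locked "blinking" wave of Ref. [4] was found at $\Delta=0.5$, $\Theta_1=0.75\pi$, $\lambda=0.315$, whereas the leading terms of (10) give $\Theta_1=0.75\pi$, $\lambda\approx0.34$. This proximity is suggestive, but we have not proved that the two solutions belong to one family.

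Two limitations should be stated. Theorem 5 is local, and does not cover large modulated waves with drifting oscillators. For traveling waves with drifting oscillators, our results concern the spectrum of the OA equation and not nonlinear stability. On the other hand, Theorems 1, 3(a,b) and 4 use only the boundedness of $c$ and, where $F'$ appears, the integrability of $1/S$ and the resulting differentiability of $F$. They therefore extend to any number of mean fields.

## Methods

### Dispersion relation

We write $z=z_\omega$. Since $S^2+\omega^2=k^2$, definition (4) gives

$$
c=(S+i\omega)z,\qquad \bar cz=S-i\omega,\qquad \langle Sz\rangle=M-i\omega F . \tag{11}
$$

For $F=R$ real, the last identity proves Theorem 1(b).

Differentiating (4) gives $\partial_\omega z=-iz/S$. At a regular $\omega$, the function $k(\alpha)$ crosses $|\omega|$ transversally or not at all. Then $1/S$ is integrable, $F$ is $C^1$ in $\omega$ and in the parameters, and $F'=-i\langle z/S\rangle$. For $p>0$ we have $|p+S|\ge|S|$, so dominated convergence gives $G(0+)=\operatorname{Re}\langle z/S\rangle=-\operatorname{Im}F'$. As $G(p)>0$ for large positive $p$, part (c) follows.

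We now linearize (2) in the rotating frame. By (11),

$$
\delta\dot z=-RS\,\delta z+iz\,(\omega\,\delta r+S\,\delta q),\qquad \delta r+i\,\delta q=\langle\delta z\rangle . \tag{12}
$$

Together with its conjugate, this defines a multiplication operator plus an operator of rank two. For perturbations proportional to $e^{Rpt}$, put

$$
A_+=\Big\langle\frac{z}{p+S}\Big\rangle,\qquad A_-=\Big\langle\frac{\bar z}{p+\bar S}\Big\rangle,\qquad U=\omega\,\delta r-p\,\delta q .
$$

Using $\langle Sz/(p+S)\rangle=R-pA_+$, we obtain

$$
\langle\delta z\rangle=i\,\delta q+iA_+U/R,\qquad \langle\delta\bar z\rangle=-i\,\delta q-iA_-U/R .
$$

The self-consistency conditions become

$$
\delta r-\frac{i(A_+-A_-)}{2R}\,U=0,\qquad -\frac{G}{R}\,U=0 .
$$

The determinant of this system for $(\delta r,\delta q)$ is $pG(p)/R$. It is the perturbation determinant of (12). By the Weinstein–Aronszajn formula [16], its zeros give the discrete eigenvalues with their algebraic multiplicities. This proves (a).

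For a fully locked wave, the essential spectrum is strictly negative. The linearization of (1) is (12) with $\delta z=iz\,\delta\phi$, and it has the same determinant. Under the assumption of (d), zero is a simple eigenvalue, due to rotation, and the rest of the spectrum is a compact subset of the open left half-plane. The principle of linearized stability gives (d).

### Counting eigenvalues of locked waves

Put $\vartheta=\alpha-\beta$, so that $c=e^{i\Theta_1}(\lambda+e^{i\vartheta})$. Combining the contributions of $\pm\vartheta$, we get, for any function $f$,

$$
\langle z\,f(k)\rangle=e^{i\Theta_1}\int_0^\pi f(k)\,\frac{S-i\omega}{k^2}\,w\,d\vartheta , \tag{13}
$$

where

$$
w=\frac{e^{\Delta\cos\beta\cos\vartheta}}{\pi I_0(\Delta)}\big[(\lambda+\cos\vartheta)\cosh u-i\sin\vartheta\sinh u\big],\qquad u=\Delta\sin\beta\sin\vartheta .
$$

Complex conjugation reverses the signs of $\Theta_1$, $\Theta_2$ and $\omega$, so we may assume $\sin\beta\ge0$.

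For fully locked $\omega$, we have $G(p)=\int d\sigma/(p+S)$ and $m_j=\int S^jd\sigma$. Here $\sigma$ is the real measure

$$
d\sigma=k^{-2}\operatorname{Re}\big[e^{i\Theta_1}(S-i\omega)w\big]\,d\vartheta ,
$$

which we regard as a measure on the interval $[S_{\min},S_{\max}]\subset(0,\infty)$.

**Lemma 1.** *Let $\lambda<1$, and let $\omega$ be fully locked with $\omega\sin\beta>0$. Then the density of $\sigma$ in $\vartheta$ has at most two zeros. If it changes sign twice, at $S_1<S_2$, then $\cos\Theta_1\neq0$ and the density has the sign of $\cos\Theta_1$ outside $[S_1,S_2]$.*

*Proof.* With $y=\cos\vartheta$, we have $\cot(-\arg w)=(\lambda+y)/(\sqrt{1-y^2}\tanh u)$. The derivative in $y$ is

$$
\frac{1-y^2+v\,y(\lambda+y)}{(1-y^2)^{3/2}\tanh u},\qquad v=1+\frac{2u}{\sinh2u}\in(1,2).
$$

The numerator is positive if $y(\lambda+y)\ge0$. Otherwise it exceeds $1+2\lambda y+y^2>0$. So $\arg w$ increases strictly from $-\pi$ to $0$ as $k$ increases. At the same time, $\arg(S-i\omega)=-\arcsin(\omega/k)$ increases by less than $\pi/2$. The total argument is strictly monotone with range shorter than $3\pi/2$, so its cosine has at most two zeros.

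If there are two sign changes, the density has the same nonzero sign at both ends. The weight $w$ is positive at $S_{\max}$ and negative at $S_{\min}$. Hence the affine function $S\cos\Theta_1+\omega\sin\Theta_1$ has this sign at $S_{\max}$ and the opposite sign at $S_{\min}$. Its slope $\cos\Theta_1$ therefore has this sign as well. ∎

The next lemma is a form of the classical variation-diminishing property of the Cauchy kernel [17].

**Lemma 2.** *Under the same assumptions, suppose that $m_i=0$ for $0\le i<j$, and that $G$ has $n$ zeros outside $[-S_{\max},-S_{\min}]$, counted with multiplicity. Then $\sigma$ changes sign at least $n+j$ times. In particular, $n+j\le2$.*

*Proof.* Take any finite collection of $n$ zeros $p_i$ that is closed under conjugation. The polynomial $\Pi(S)=\prod_i(p_i+S)$ is real and does not vanish on the support of $\sigma$. By partial fractions,

$$
\int \frac{P(S)}{\Pi(S)}\,d\sigma=0\qquad\text{for all polynomials with }\deg P<n+j . \tag{14}
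$$

If there were fewer than $n+j$ sign changes, we could choose $P$ with simple zeros exactly at them. The integrand would then have one sign, a contradiction. ∎

*Proof of Theorem 2.* The first claim is Lemma 2 with $j=0$. By Theorem 1(c), it remains to treat $G(0)>0$. Then $G$ is positive at both ends of the positive axis, so it has an even number of zeros with $\operatorname{Re}p\ge0$.

Suppose that there are two. Then $\Pi>0$ on the support, and $\sigma$ changes sign twice. The polynomial $(S-S_1)(S-S_2)-\Pi$ has degree at most one, so (14) gives

$$
\int\frac{(S-S_1)(S-S_2)}{\Pi}\,d\sigma=\int d\sigma=R>0 .
$$

By Lemma 1 this forces $\cos\Theta_1>0$. Thus for $\cos\Theta_1\le0$ there are no such zeros, and Theorem 1(d) applies. ∎

### Solutions with a vanishing order parameter

*Proof of Theorem 3.* (a) By (11), $W=\langle(S-i\omega)z\rangle=M-2i\omega F=M$. The implicit function theorem solves $\operatorname{Im}F=0$ for $\omega(\lambda)$. Along this curve $R=\operatorname{Re}F$ satisfies

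$$
\frac{dR}{d\lambda}=\frac{\operatorname{Im}(\overline{\partial_\lambda F}\,F')}{\operatorname{Im}F'}\ne0 .
$$

The function $z_\omega e^{i\omega Rt}$ solves (2) for either sign of $R$. A locked oscillator has the exponent $-RS$, which is positive for $R<0$.

(b) Put $p=\Lambda/R$. By (5) and Theorem 1(b),

$$
pG(p)/R=1-\operatorname{Re}M/\Lambda+O(R),
$$

uniformly for $\Lambda$ bounded away from zero. Rouché's theorem gives a simple zero $\Lambda=\operatorname{Re}M+O(R)$. It is real because the zeros are symmetric under conjugation.

(c) Let $\chi=\arg(S-i\omega)=-\operatorname{sgn}(\omega)\arcsin\min(1,|\omega|/k)$. For $\lambda\ge1$ we have $\arg w\in(-\pi/2,0]$ on $(0,\pi)$, while $\chi$ stays in one closed quadrant. The integrand of (13) with $f=1$ then has its argument in a half-open interval of length $\pi$, so $F\neq0$.

Now let $\lambda<1$ and $\sin\beta>0$. Then $\operatorname{Im}w<0$, and $\operatorname{Re}w$ has the sign of $k-k_0$, where $k_0=\sqrt{1-\lambda^2}$. Put $\chi_0=\chi(k_0)$. If $\omega\le0$, or if no oscillator is locked, $\chi$ is nonincreasing in $k$ and $|\chi-\chi_0|<\pi/2$. Hence

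$$
\operatorname{Im}\big[e^{i(\chi-\chi_0)}w\big]=\cos(\chi-\chi_0)\operatorname{Im}w+\sin(\chi-\chi_0)\operatorname{Re}w<0 ,
$$

and again $F\ne0$.

(d) Necessity follows from (b) and Theorem 1(c). For sufficiency, (c) shows that Lemma 2 applies to the nearby waves. Of the at most two zeros of $G$, one is negative by (b). The number of zeros with $\operatorname{Re}p\ge0$ is even, because $G(0)>0$. It is therefore zero. ∎

*Proof of Theorem 4.* The function $\hat F$ is analytic for $\operatorname{Re}s>0$. Its integrand has modulus at most one, so $\hat F$ is continuous up to the imaginary axis. Also, $\hat F\sim M/(2s)$ at infinity.

By the argument principle on a large half-disc, $\arg F(\omega)$ runs from $\arg M+\pi/2$ to $\arg M-\pi/2-2\pi\nu$ as $\omega$ runs over the real line. The interval between these values contains $\nu+1$ multiples of $2\pi$ if $\operatorname{Re}M>0$, and $\nu$ multiples if $\operatorname{Re}M<0$. Each passage through such a multiple is a wave, and $\arg F$ decreases there when $\operatorname{Im}F'<0$. Finally, a zero of $\hat F$ can leave the half-plane only through the imaginary axis or through infinity, and the latter requires $M=0$. ∎

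### Dynamics near an organizing point

*Properties of the point.* Theorem 3(c) allows us to use Lemmas 1 and 2. Here $m_0=m_1=0$. Thus $\sigma$ changes sign exactly twice, and **$G$ has no zeros outside $[-S_{\max},-S_{\min}]$**. In particular, $\operatorname{Im}F'=-G(0)\ne0$.

The integrals of $(S-S_1)(S-S_2)$ and $S(S-S_1)(S-S_2)$ against $\sigma$ equal $m_2$ and $m_3-(S_1+S_2)m_2$, respectively. Both have the sign of $\cos\Theta_1$. This proves (6). We also note that $\operatorname{Im}M\ne0$, because $\operatorname{Re}M=0$ and $|M|\ge\rho|\sin\beta|$.

*Coordinates.* Let $c$ be close to $c_*$ with $R>0$ and $\kappa\in J$. Put

$$
\epsilon=\sqrt R,\qquad \mu=\gamma\kappa,\qquad z_\omega=a+ib,\qquad n_j=\langle bS^j\rangle .
$$

Then $m_0=\epsilon^2$, $m_1=\mu\epsilon^2$ and $n_0=0$. By (11), $n_1=\operatorname{Im}M-\omega R$. Both $m_2$ and $n_1$ stay away from zero.

Choose the quadratic polynomial $P$ such that the functional $\ell(f)=\langle fP(S)\rangle$ satisfies $\ell(1)=1$ and $\ell(S)=\ell(S^2)=0$. Define

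$$
E=\{\eta\in L^\infty:\ \ell(\eta)=\langle a\eta\rangle=\langle aS\eta\rangle=0\}.
$$

On $\operatorname{span}\{1,S,S^2\}$, these three functionals have determinant $m_1m_3-m_2^2\ne0$. So $E$ is a complement of this span. Let $\mathcal P$ be the projection onto $E$ along it. We introduce coordinates $(\psi,Y,X,\eta)$ by

$$
e^{i\phi}=z_\omega e^{i(\psi+\xi)},\qquad \xi=\epsilon^2YS+\epsilon^3X(S^2-\gamma S)+\epsilon^2\eta,\qquad \eta\in E .
$$

Here $\psi$ is the common rotation, fixed by $\ell(\xi)=0$. By construction,

$$
\langle aS\xi\rangle=\epsilon^2m_2Y,\qquad \langle a\xi\rangle=\epsilon^2m_1Y+\epsilon^3(m_2-\gamma m_1)X . \tag{15}
$$

*Rescaled equations.* Write $Ze^{-i\psi}=r+iq=\langle z_\omega e^{i\xi}\rangle$. By (11), Eq. (1) reads exactly

$$
\dot\psi+\dot\xi=r(\omega\cos\xi-S\sin\xi)+q(S\cos\xi+\omega\sin\xi).
$$

All remainders below are uniform, together with their derivatives, on bounded sets of $(Y,X,\eta)$. With $x=1-n_1Y-\langle b\eta\rangle$, expansion in $\xi$ gives

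$$
\begin{aligned}
r&=\epsilon^2\big[x-\epsilon(n_2-\gamma n_1)X+O(\epsilon^2)\big],\\
q&=\epsilon^3\big[m_2X+\epsilon\mu Y-\tfrac12\epsilon\langle b(YS+\eta)^2\rangle+O(\epsilon^2)\big].
\end{aligned} \tag{16}
$$

Eliminating $\dot\psi$, we get $\dot\xi=V-\ell(V)$, where

$$
V=qS-rS\xi+\omega q\xi+O(\epsilon^6),\qquad \ell(V)=O(\epsilon^4).
$$

We apply $\langle aS\,\cdot\,\rangle$, $\langle a\,\cdot\,\rangle$ and $\mathcal P$ to this equation. Using (15), we obtain in turn

$$
\begin{aligned}
\epsilon^2\dot Y&=q-\epsilon^2r\big(\gamma Y+\langle aS^2\eta\rangle/m_2\big)+O(\epsilon^5),\\
\epsilon^3\dot X&=-\epsilon^2rY+O(\epsilon^6),\\
\epsilon^2\dot\eta&=-\epsilon^2r\,\mathcal P(S\eta)+O(\epsilon^5).
\end{aligned}
$$

In the second line, $\epsilon^2m_1\dot Y$ has canceled against $m_1q$ up to $O(\epsilon^6)$. Let primes denote derivatives in $\tau=\epsilon t$, and define $\mathcal L\eta=-\mathcal P(S\eta)$. Then

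$$
\begin{aligned}
Y'&=m_2X+\epsilon\Big[\mu Y-\tfrac12\langle b(YS+\eta)^2\rangle-x\big(\gamma Y+\langle aS^2\eta\rangle/m_2\big)\Big]+O(\epsilon^2),\\
X'&=-xY+\epsilon\,(n_2-\gamma n_1)XY+O(\epsilon^2),\\
\eta'&=\epsilon\,x\,\mathcal L\eta+O(\epsilon^2).
\end{aligned} \tag{17}
$$

*Decay of the remaining modes.* We claim that the spectrum of $\mathcal L$ lies in the open left half-plane. Since $\mathcal L$ is bounded and depends continuously on $c$, it suffices to check this at $c_*$. (Nearby spaces $E$ are identified by projection.)

Let $\operatorname{Re}p\ge0$. The operator $p-\mathcal L=\mathcal P(p+S)|_E$ is the compression of an invertible operator to a subspace of finite codimension. Hence it is Fredholm of index zero. An element $\eta$ of its kernel satisfies

$$
(p+S)\eta=C_0+C_1S+C_2S^2
$$

with some constants $C_i$. Multiplying by $a$ and averaging gives $C_2m_2=0$. Therefore $\eta=C_1+(C_0-pC_1)/(p+S)$, and

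$$
0=\langle a\eta\rangle=(C_0-pC_1)\,G(p).
$$

As $G(p)\ne0$, the function $\eta$ is constant. Then $\ell(\eta)=0$ gives $\eta=0$, which proves the claim.

*Return map.* For $\epsilon=0$ in (17), $\eta$ is constant and the motion of $(Y,X)$ is Hamiltonian. At $\eta=0$ it reduces to

$$
x''=m_2\,x(1-x). \tag{18}
$$

After rescaling time by $\sqrt{|m_2|}$, this is (7) for $x$ if $m_2<0$, and for $1-x$ if $m_2>0$. Integrating (18) over a closed orbit gives $\oint x\,d\tau=\oint x^2d\tau>0$.

Take the section $X=0$ near one turning point of such an orbit, with coordinates $(h,\eta)$, where $h$ is the energy (7) expressed through $Y$ at $\eta=0$. The unperturbed return map is the identity. The return map of (17) is therefore

$$
(h,\eta)\mapsto(h,\eta)+\epsilon\,(A,B)+O(\epsilon^2)\quad\text{in }C^1,\qquad B=\Big(\oint x\,d\tau\Big)\mathcal L\eta . \tag{19}
$$

To find $A(h,0)$, we compute at $\eta=0$ the divergence in $(Y,X)$ of the terms of order $\epsilon$ in (17):

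$$
\mu-n_2Y-\gamma(1-2n_1Y)+(n_2-\gamma n_1)Y=\mu-\gamma x .
$$

By Green's formula, $A(h,0)$ is a positive multiple of the integral of $\mu-\gamma x$ over the region enclosed by the orbit. Thus, with a smooth function $C(h)>0$,

$$
A(h,0)=C(h)\times\begin{cases}\kappa-Q(h),&m_2<0,\\ \kappa-1+Q(h),&m_2>0.\end{cases}
$$

For $\kappa\in J$ this function has a simple zero $h_*$. Its slope there is negative in the first case and positive in the second.

Since $B(h,0)\equiv0$, the derivative of $(A,B)$ at $(h_*,0)$ is block triangular. Its diagonal blocks are $\partial_hA$ and a positive multiple of $\mathcal L$. It is invertible, uniformly for $\kappa\in J$ and $c$ near $c_*$. The implicit function theorem gives a fixed point of (19) within $O(\epsilon)$ of $(h_*,0)$. Along the corresponding orbit $\xi$ and $\dot\psi$ are periodic, so the orbit is a modulated wave. Formula (8) follows from (16).

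For $m_2<0$, both diagonal blocks have their spectrum in the open left half-plane. For small $\epsilon$ the linearized return map then has spectral radius below one, which gives stability in (1). For $m_2>0$, it has an eigenvalue above one.

Finally, (2) implies

$$
\frac{d}{dt}\big(1-|z|^2\big)=-\operatorname{Re}(cZ\bar z)\,\big(1-|z|^2\big).
$$

On the wave, $\operatorname{Re}(cZ\bar z)=\epsilon^2xS+O(\epsilon^3)$, and its average over a period is uniformly positive. The additional directions in (2) are therefore contracting as well. Together with (6), this proves Theorem 5. ∎

### Location of organizing points

The function $\tilde F=e^{-i\Theta_1}F$ depends only on $\omega,\lambda,\beta,\Delta$.

*Proof of Theorem 6(a).* For $\beta=\pi$, $\omega=0$ and $0<\lambda<1$, the weight $w$ is real, and

$$
\tilde F=\int_0^\pi\frac wk\,d\vartheta,\qquad \partial_\lambda\tilde F=\int_0^\pi\frac{\sin^2\vartheta}{k^3}\,\frac{e^{-\Delta\cos\vartheta}}{\pi I_0(\Delta)}\,d\vartheta>0 .
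$$

As $\lambda\to0$ we have $\tilde F\to-\rho$, and as $\lambda\to1$ the limit is positive. Hence $\tilde F$ has a zero $\lambda_*\in(0,1)$, and this anomalous point is fully locked. Since $w$ has the sign of $k-k_0$, at this point

$$
i\,\partial_\omega\tilde F=\int_0^\pi\frac{w}{k^2}\,d\vartheta=\int_0^\pi\frac wk\Big(\frac1k-\frac1{k_0}\Big)d\vartheta<0 .
$$

Thus $\partial_\lambda\tilde F$ is real, $\partial_\omega\tilde F$ is imaginary, and both are nonzero. The map $(\omega,\lambda)\mapsto\tilde F$ is a local diffeomorphism. The zero and this property persist for $\beta$ near $\pi$.

Fix such a $\beta\ne\pi$. In $M=e^{i\Theta_1}(\lambda+\rho e^{-i\beta})$, the second factor is not real. So $\operatorname{Re}M=0$ has two solutions $\Theta_1$, which differ by $\pi$ and have nonzero cosines of opposite signs. Both are organizing points.

At each of them $\partial_{\Theta_1}F=iF=0$ and $\partial_{\Theta_1}\operatorname{Re}M=-\operatorname{Im}M\ne0$. Hence $(\omega,\lambda,\Theta_1)\mapsto(F,\operatorname{Re}M)$ is a local diffeomorphism, and all small real pairs $(R,\operatorname{Re}M)$ are attained. The conditions $R>0$ and $\kappa\in\operatorname{int}J$ are open in the parameters, so Theorem 5(a) completes the proof. ∎

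*Proof of Theorem 6(b).* Set $\Theta_2=0$, so that $\beta=\Theta_1$, and put $\lambda=\rho l$. For $|\omega|<1$, the function $\tilde F$ is analytic near $\Delta=\lambda=0$ and vanishes there. So $\tilde F/\rho$ extends smoothly to $\rho=0$. Using

$$
k=1+\lambda\cos\vartheta+O(\lambda^2),\qquad \langle e^{i\vartheta}\rangle=\rho e^{-i\beta},\qquad \langle e^{i\vartheta}\cos\vartheta\rangle=\tfrac12+O(\rho),
$$

and writing $S_0=\sqrt{1-\omega^2}$, we find

$$
\frac{\tilde F}{\rho}=(S_0-i\omega)\Big[e^{-i\beta}+\frac l2\Big(1+\frac{i\omega}{S_0}\Big)\Big]+O(\rho),\qquad \frac{\operatorname{Re}M}{\rho}=1+l\cos\beta .
$$

In the limit $\rho=0$, the conditions for an organizing point are

$$
\cos\beta+\frac l2=0,\qquad 1+l\cos\beta=0,\qquad \frac{l\omega}{2S_0}=\sin\beta .
$$

They have the solution $\beta=3\pi/4$, $l=\sqrt2$, $\omega=1/\sqrt2$. The first two equations have Jacobian $-l\sin\beta\ne0$ in $(l,\beta)$, and the third has nonzero derivative in $\omega$.

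The solution therefore persists for small $\rho\approx\Delta/2$, which gives (10). It is fully locked and has $\cos\Theta_1<0$. The same nondegeneracy shows that $(R,\operatorname{Re}M)$ takes all small values within the plane $\Theta_2=0$, so Theorem 5(a) applies. ∎
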